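\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathabx}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hmred}{HM^{\mathrm{red}}}
\newcommand{\lsw}{\lambda_{\mathrm{SW}}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cU}{\mathcal U}
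\newcommand{\cL}{\mathcal L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\varepsilon}
\newcommand{\Wi}{W_{\infty}}
\newcommand{\Zi}{Z_{\infty}}
\renewcommand{\phi}{\varphi}

\title[A short proof of the splitting formula]{A short proof of the splitting formula for the Seiberg--Witten invariant of a homology $S^1\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Ruberman, and Saveliev expressed the invariant $\lsw(X)$ of a spin rational homology $S^1\times S^3$ through the Fr{\o}yshov invariant and a Lefschetz number in reduced monopole Floer homology. We give a short proof of their formula in full generality. One gauge invariant estimate for Dirac operators, obtained from a partition of unity, both computes the end-periodic index and keeps irreducible monopoles away from the reducibles. The sign in the formula is then forced by the metric independence of $\lsw(X)$.
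\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a closed smooth spin $4$-manifold whose rational homology is that of $S^1\times S^3$. The number of irreducible Seiberg--Witten monopoles on $X$ jumps as the metric and perturbation vary. Mrowka, Ruberman, and Saveliev \cite{MRS} showed that the index of a Dirac operator on a manifold with periodic end jumps by the same amount, and so obtained a smooth invariant $\lsw(X)$. When a generator of $H_3(X;\Z)$ is represented by a rational homology sphere $Y$, Floer theory supplies two more invariants of $X$, both due to Fr{\o}yshov \cite[Theorem 8]{F}: the number $h(X)=h(Y,\s)$ and a Lefschetz number. The splitting formula of Lin, Ruberman, and Saveliev ties the three together.

\begin{introthm}[{\cite[Theorem A]{LRS}}]\label{T:main}
Suppose that $X$ is a smooth oriented spin rational homology $S^1\times S^3$, that a generator of $H^1(X;\Z)$ has been chosen as its homology orientation, and that this generator is Poincar\'e dual to an embedded rational homology sphere $Y$. Write $\s$ for the spin structure that $Y$ inherits, and $W\colon Y\to Y$ for the spin cobordism which results from cutting $X$ along $Y$. Then
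\[
\lsw(X)+h(X)\;=\;-\Lef\big(W_*\colon \hmred(Y,\s)\to\hmred(Y,\s)\big).
\]
\end{introthm}

Here $\hmred$ is the reduced Floer homology of Kronheimer and Mrowka \cite{KM} over $\Q$, and $\Lef$ is the trace in even degrees minus the trace in odd degrees. The formula has applications to positive scalar curvature and to homology cobordism \cite{LRS}, and it underlies a new disproof of the triangulation conjecture \cite{RS}. We know of no proof other than the original one, which is also the model for the real analogue in \cite{Ku}. The purpose of this paper is to give a much shorter proof.

\subsection{An outline of the proof}
As in \cite{LRS}, we insert a neck $[0,R]\times Y$ into $X$ and compute the two terms of $\lsw$ on the resulting manifold $X_R$. The difficulty is the reducible monopole on the manifold $\Wi$ with product ends which appears as $R\to\infty$. We choose a $1$-form $\beta$ for which the twisted Dirac operator $\D_\beta$ on $\Wi$ is invertible, and prove that
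\begin{equation}\label{E:key}
\|\D_{\beta+a}\,\phi\|_{L^2}\;\ge\;c\,\|\phi\|_{L^2}
\end{equation}
on every manifold made of copies of $W$ joined by long necks, provided $da$ is small on each piece of a fixed length. The constants do not depend on $R$. Taking $a=0$ computes the end-periodic index. Taking $a$ to be the connection of a monopole on $X_R$ shows that its spinor cannot be small unless it is zero. What remains is ordinary gluing at irreducible critical points. It identifies the monopole count with a Lefschetz number up to a sign, and only one sign is compatible with the invariance of $\lsw(X)$.

\subsection{Relation to earlier work}
The inequality \eqref{E:key} replaces three separate arguments of \cite{LRS}, whose sections we number as in the arXiv version: the index calculation of Section 6 (or its heat kernel alternative in Section 11), the eigenfunction analysis of Section 7, and the patching of gauge transformations in Section 8.8. The inequality is stable enough to tolerate $1$-forms and all small Floer-theoretic perturbations. As a result, the surgery construction of generic metrics in Section 10 gives way to a one paragraph lemma, and no special class of perturbations is needed. Our determination of the sign uses neither the Casson invariant nor the monopoles on $\Sigma(2,3,7)$.

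We keep from \cite{LRS} the overall plan, the trace calculation of Section \ref{S:proof}, the dimension count, and the use of fiber products for gluing; these steps are proved below. Fr{\o}yshov \cite{F} had earlier described the Lefschetz number in his own Floer theory as a count of monopoles on a manifold with long neck, and Ma \cite{Ma} has studied $\lsw$ by stretching necks in the presence of perturbing $1$-forms. Our tools are classical: the IMS localization formula \cite[Chapter 3]{CFKS}, the Chern--Simons inequality familiar from proofs of exponential decay \cite[Chapter 4]{D}, the cut and paste principle for indices \cite{GL,Bu}, generic vanishing for twisted Dirac operators \cite{An}, and the graded symmetry of a trace.

We quote three things: the fact that $\lsw(X)$ is well defined, the foundations of monopole Floer homology from \cite{KM}, and a theorem of Fr{\o}yshov on Dirac operators on $3$-manifolds, which serves to fix the sign. Each is stated before it is used.

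\subsection{Organization of the paper}
Section \ref{S:prelim} collects the definitions. Section \ref{S:main} deduces Theorem \ref{T:main} from two statements about long necks. The inequality \eqref{E:key} is established in Section \ref{S:eigen}. It yields the first statement in Section \ref{S:correction}, and the second in Sections \ref{S:compact} and \ref{S:gluing}. The form $\beta$ is constructed in Section \ref{S:generic}.

\section{Preliminaries}\label{S:prelim}
Our $1$-forms are imaginary valued. We write $\D_a=\D^+_a\oplus\D^-_a$ for the spin Dirac operator plus Clifford multiplication by $a$, regarded as a map $L^2_1\to L^2$, and we take its index over $\mathbb C$. Configurations on $4$-manifolds are of class $L^2_k$ for a fixed $k\ge3$, and their convergence is understood up to gauge.

\subsection{The invariant $\lsw(X)$}
For a metric $g$ and a $1$-form $\beta$ on $X$, write a connection as the spin connection plus $\beta+a$. The Seiberg--Witten equations perturbed by $d^+\beta$ then read
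\begin{equation}\label{E:sw}
d^+a=\tau(\Phi),\qquad \D^+_{\beta+a}\,\Phi=0,
\end{equation}
with $\tau$ pointwise quadratic. Let $\M(X,g,\beta)$ be the set of gauge classes of solutions with $\Phi\neq0$. Choose a compact spin manifold $Z$ bounded by $(Y,\s)$, and form $\Zi(X)=Z\cup W\cup W\cup\cdots$. Lift $g$ and $\beta$ to the end and extend them over $Z$. Whenever the operator in question is Fredholm, set
\[
w(X,g,\beta)=\ind\D^+_\beta(\Zi(X))+\tfrac18\sign Z .
\]
For each $g$ there is a dense set of forms $\beta$, called \emph{regular}, for which $w$ is defined and $\M(X,g,\beta)$ is a finite set of non-degenerate points. These points receive signs from the homology orientation, and
\[
\lsw(X)=\#\M(X,g,\beta)-w(X,g,\beta)
\]
does not depend on $g$ or on the regular form $\beta$. This is \cite[Theorem A]{MRS}; see \cite[Section 2.1]{LRS} for the definition in the rational case. In \cite{MRS} the form $\beta$ is normalized by adding a closed form. This affects neither term, because closed $1$-forms on $X$ become exact on the periodic end and can be gauged away there.

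\subsection{Monopole Floer homology}\label{S:HM}
Call a pair $(g_Y,\nu)$, consisting of a metric and a $1$-form on $Y$, \emph{non-degenerate} if $\D_\nu(Y)$ is invertible. For such a pair, extend the product data on the end of $\Zi=Z\cup([0,\infty)\times Y)$ over $Z$, and set
\[
n=n(g_Y,\nu)=\ind\D^+_\nu(\Zi)+\tfrac18\sign Z .
\]
\begin{thm}[Fr{\o}yshov {\cite[Theorem 9]{F}}]\label{T:chambers}
The values of $n$ on non-degenerate pairs fill a coset of $\Z$ in $\Q$.
\end{thm}
\noindent We only need to know that there are at least two values.

Fix a non-degenerate pair. Perturb the Chern--Simons--Dirac functional by the exact form $d\nu$, which moves its reducible critical point to $(\nu,0)$. Perturbations by exact $2$-forms change neither the Floer groups nor the cobordism maps; see \cite[Chapter VIII]{KM}. Next, add to the gradient an element $\fq=(\fq^0,\fq^1)$ of a large Banach space of perturbations \cite[Section 11.6]{KM}, and call the resulting functional $\cL$. It is gauge invariant because $b_1(Y)=0$. We choose the Banach space so that the connection and spinor components of $\fq$ satisfy
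\begin{equation}\label{E:tame}
\|\fq^0(B,\Psi)\|_{L^2}\le\|\fq\|\,(1+\|\Psi\|_{L^2}),\qquad
\|\fq^1(B,\Psi)\|_{L^2}\le\|\fq\|\,\|\Psi\|_{L^2}.
\end{equation}
To see that this is possible, recall that the space consists of weighted $\ell^1$ sums of gradients of countably many cylinder functions, and that the weights may be increased at will. It therefore suffices to have each bound, with some constant, for each cylinder function. The first bound is part of tameness \cite[Definition 10.5.1]{KM}. As for the second, a cylinder function is a smooth, compactly supported, circle invariant function $f(r,z)$. Here $r\in\R^l$ depends only on $B$, and $z\in\mathbb C^m$ lists the inner products of $\Psi$ with spinors of fixed $L^2$ norm \cite[Section 11.1]{KM}. Circle invariance makes $d_zf$ vanish at $z=0$, so $|d_zf|\le C|z|\le C'\|\Psi\|_{L^2}$, as required.

Let $\fq$ be small and admissible \cite[Definition 22.1.1]{KM}. Then $\cL$ has finitely many critical points. By the implicit function theorem, exactly one of them, $\theta$, is reducible, and its perturbed Dirac operator is joined to $\D_\nu(Y)$ through invertible operators. In the blow-up, $\theta$ gives rise to critical points $\theta_i$, $i\in\Z$, one for each eigenvalue. The positive eigenvalues correspond to $i\ge0$. By the definition of the rational grading \cite[Section 28.3]{KM},
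\begin{equation}\label{E:gr}
\gr\theta_i=-2n+2i\quad(i\ge0),\qquad \gr\theta_i=-2n+2i+1\quad(i<0).
\end{equation}
The canonical mod $2$ grading $|\alpha|$ of a critical point $\alpha$ is the parity of $\gr\alpha+2n$.

Let $C^o$ and $C^s$ be the rational vector spaces generated by the irreducible critical points and by the $\theta_i$ with $i\ge0$, respectively. The group $\widecheck{HM}(Y,\s)$ is the homology of $\widecheck C=C^o\oplus C^s$. The complex $\overline C$ which computes $\overline{HM}(Y,\s)\cong\Q[U,U^{-1}]$ has one generator in each degree $-2n+2i$, and hence zero differential. The image of the natural map $i_*\colon\overline{HM}\to\widecheck{HM}$ is one-dimensional in each of the degrees $-2h,-2h+2,\dots$ and zero in all others. This defines $h=h(Y,\s)$, and $\hmred(Y,\s)=\coker i_*$.

\subsection{The cobordism map}\label{S:cob}
The manifold $W$ is connected, and $b_1(W)=b_2(W)=0$ by the exact sequence of $(X,W)$. Give it a metric $g$ and a smooth $1$-form $\beta$ which equal $dt^2+g_Y$ and $\nu$ near the boundary. For $S\le\infty$, let $W_S$ be $W$ with a cylinder of length $S$ attached to each boundary component. On $\Wi$, add to the equations \eqref{E:sw} a term $\hat\fp=(\hat\fp^0,\hat\fp^1)$ which acts slice by slice. It is given by $\fq$ on the ends, by $\zeta\fq+\zeta_0\fp_0$ on a collar of $\partial W$, and by zero elsewhere. Here $\zeta$ and $\zeta_0$ are cut-off functions, and $\fp_0$ is a second perturbation on $\partial W$, also subject to \eqref{E:tame}. Call $(\fq,\fp_0)$ \emph{regular} if $\fq$ is admissible and all blown-up moduli spaces on $\Wi$ are regular. There are arbitrarily small regular pairs \cite[Theorem 15.1.1 and Proposition 24.4.7]{KM}.

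For such a pair, $W$ induces chain maps $\overline m$ on $\overline C$ and $\widecheck m$ on $\widecheck C$, both of degree zero. Since $\overline C$ has zero differential and $\overline m$ is diagonal, the formulas of \cite[Sections 22.1 and 25.3]{KM} reduce to
\begin{equation}\label{E:matrix}
\widecheck\partial=\begin{pmatrix}\partial^o_o&0\\ \partial^o_s&0\end{pmatrix},\qquad
\widecheck m=\begin{pmatrix}m^o_o&0\\ m^o_s&\overline m|_{C^s}\end{pmatrix}.
\end{equation}
The map $\overline m$ is an isomorphism over $\Z$ by \cite[Proposition 39.1.2]{KM}, and it commutes with $U$, so it is $\pm1$. The sign depends on the homology orientation of $W$. Theorem \ref{T:main} refers to the standard choice, for which $\overline m=1$.

Let $\M(\alpha)$ be the finite set of monopoles on $\Wi$ which tend to the irreducible critical point $\alpha$ on both ends, and let $\epsilon(\gamma)=\pm1$ be the sign of $\gamma\in\M(\alpha)$. By the definition of $m^o_o$,
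\begin{equation}\label{E:lef}
\Lef(m^o_o)=\sum_\alpha\,(-1)^{|\alpha|}\sum_{\gamma\in\M(\alpha)}\epsilon(\gamma).
\end{equation}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\subsection{Manifolds with long necks}
Define $X_R=W\cup([0,R]\times Y)$, where $\{0\}\times Y$ is attached to the outgoing boundary of $W$ and $\{R\}\times Y$ to the incoming one. This manifold is diffeomorphic to $X$. It carries a metric $g_R$ and a $1$-form, still called $\beta$, which equals $\nu$ along the neck. The following condition is in force until Section \ref{S:generic}, where we show that it can be met for every non-degenerate pair $(g_Y,\nu)$.

\begin{assum}\label{A:inv}
The operator $\D^+_\beta(\Wi)$ is invertible.
\end{assum}

The formal adjoint $\D^-_\beta(\Wi)$ is then invertible as well. Fix $c>0$ such that
\begin{equation}\label{E:c}
\|\D_\beta\,\psi\|_{L^2(\Wi)}\ge4c\,\|\psi\|_{L^2_1(\Wi)}
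\end{equation}
for all $\psi$, and fix an integer $L\ge1/c$. We only use neck lengths $R\ge3L$ which are multiples of $L$.

\begin{thm}\label{T:w}
The correction term $w(X_R,g_R,\beta)$ is defined and equals $n(g_Y,\nu)$.
\end{thm}

\begin{thm}\label{T:count}
There is a sign $\kappa=\pm1$, independent of $(g_Y,\nu)$ and of all other metrics and perturbations, with the following property. If $(\fq,\fp_0)$ is a sufficiently small regular pair, then for all large $R$ and all regular $\beta'$ sufficiently close to $\beta$ in $L^2_k(X_R)$,
\[
\#\M(X_R,g_R,\beta')=\kappa\cdot\Lef(m^o_o).
\]
\end{thm}

\subsection{The proof}\label{S:proof}
Choose $N\in-2n+2\Z$ larger than $-2n$, $-2h$, and the degrees of all irreducible generators. By \eqref{E:matrix}, the part of $\widecheck C$ in degrees at most $N$ is a finite dimensional subcomplex whose homology is $\widecheck{HM}_{\le N}$. We compute the Lefschetz number of $\widecheck m$ on it in two ways.

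At the chain level, $C^o$ contributes $\Lef(m^o_o)$. The space $C^s$ contributes $N/2+n+1$, since it lies in even degrees and $\overline m=1$. In homology, $\im i_*$ contributes $N/2+h+1$ for the same reasons, and the quotient $\hmred$ contributes $\Lef(W_*)$. The Hopf trace formula therefore gives
\[
\Lef(m^o_o)=\Lef(W_*)+h-n .
\]
The index of a Fredholm operator is stable, so Theorem \ref{T:w} shows that $w(X_R,g_R,\beta')=n$ for $\beta'$ close to $\beta$. Combining this with Theorem \ref{T:count}, we get
\[
\lsw(X)=\kappa\Lef(m^o_o)-n=\kappa\,\big(\Lef(W_*)+h\big)-(1+\kappa)\,n(g_Y,\nu).
\]
This holds for every non-degenerate pair, and $n(g_Y,\nu)$ is the only term that depends on the pair. It takes more than one value by Theorem \ref{T:chambers}. Hence $\kappa=-1$, and Theorem \ref{T:main} follows. \qed

\section{First eigenvalue estimate}\label{S:eigen}
Let $\Gamma$ be either $\R$ or $\R/R\Z$. Cut $\Gamma\times Y$ along any collection of slices $\{t\}\times Y$ with $t\in R\Z$, and insert a copy of $W$ at each cut. We call the result $M$ a \emph{chain}; for example, $X_R$ is a chain. A chain carries a metric, a form $\beta$, and a Lipschitz function $t\colon M\to\Gamma$ which is constant on each copy of $W$.

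The \emph{windows} of $M$ are the closures $U_i$ of the sets $\{\dist(t,iL)<L\}$, one for each point $iL\in\Gamma$. Every window is a copy of either $[-L,L]\times Y$ or $W_L$. Both models have $b_1=0$, and both embed in $\Wi$ preserving the metric and $\beta$. From now on, $C$ denotes a constant independent of $R$ and $M$, which may change from line to line.

\begin{pro}\label{P:key}
There is an $\ep>0$, independent of $R$ and $M$, such that \eqref{E:key} holds for all compactly supported $\phi\in L^2_1(M)$ whenever $\|da\|_{L^2(U_i)}\le\ep$ for all $i$.
\end{pro}

\begin{proof}
Consider first a spinor $\psi\in L^2_1(M)$ supported in a window $U$. Since $b_1(U)=0$, the Coulomb--Neumann gauge provides an imaginary function $\xi$ on $U$ such that $a'=a-d\xi$ satisfies $\|a'\|_{L^2_1(U)}\le C\|da\|_{L^2(U)}$. Regard $\psi'=e^\xi\psi$ as a spinor on $\Wi$. By \eqref{E:c} and the Sobolev embedding $L^2_1\subset L^4$,
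\[
\|\D_{\beta+a}\psi\|_{L^2}=\|\D_{\beta+a'}\psi'\|_{L^2}\ge(4c-C\ep)\,\|\psi'\|_{L^2_1}\ge2c\,\|\psi\|_{L^2}
\]
if $\ep$ is small enough.

Now define $\chi_i=\cos\big(\pi(t-iL)/2L\big)$ on $U_i$ and $\chi_i=0$ elsewhere. These Lipschitz functions satisfy $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2\le(\pi/2L)^2\le3c^2$. Expand $\D_{\beta+a}(\chi_i\phi)=\chi_i\D_{\beta+a}\phi+d\chi_i\cdot\phi$, take squares, and sum over $i$. The cross terms cancel because $\sum\chi_i\,d\chi_i=0$. In $L^2$ norms, we obtain
\[
4c^2\|\phi\|^2=4c^2\sum\|\chi_i\phi\|^2\le\sum\|\D_{\beta+a}(\chi_i\phi)\|^2\le\|\D_{\beta+a}\phi\|^2+3c^2\|\phi\|^2.\qedhere
\]
\end{proof}

The monopole equations control only $d^+a$. The next lemma shows that this is enough.

\begin{lem}\label{L:curv}
Every $1$-form $a$ on $X_R$ satisfies $\max_i\|da\|_{L^2(U_i)}\le C\max_i\|d^+a\|_{L^2(U_i)}$.
\end{lem}

\begin{proof}
We may take $a$ to be real. Let $\lambda>0$ be the least absolute value of a non-zero eigenvalue of $*d$ on $Y$, so that $|\int_Yb\wedge db|\le\lambda^{-1}\|db\|^2_{L^2}$ for every $1$-form $b$ on $Y$. Fix $i$ and consider the weight $\rho=\exp(-\lambda\dist(t,iL)/2)$, which is constant on $W$. If $b_t$ denotes the pull-back of $a$ to $\{t\}\times Y$, then Stokes' theorem gives
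\[
\Big|\int_{X_R}\rho\,da\wedge da\,\Big|=\Big|\int_0^R\rho'(t)\Big(\int_Yb_t\wedge db_t\Big)dt\,\Big|\le\frac12\int_{X_R}\rho\,|da|^2 .
\]
Since $|da|^2=2|d^+a|^2-*(da\wedge da)$, it follows that $\int\rho\,|da|^2\le4\int\rho\,|d^+a|^2$. It remains to note that $\rho\ge e^{-\lambda L/2}$ on $U_i$, while $\sum_j\max_{U_j}\rho$ is bounded by a geometric series independent of $R$.
\end{proof}

\section{The correction term}\label{S:correction}
We use the following form of the relative index theorem; compare \cite{GL,Bu}.

\begin{lem}\label{L:cut}
Let $M$ be a Riemannian spin $4$-manifold, possibly disconnected, with a $1$-form $\beta$. Suppose that $M$ contains two disjoint copies of the spin Riemannian product $[-1,1]\times Y$, on which $\beta=\nu$. Form $M'$ by cutting both along $\{0\}\times Y$ and joining the left half of each to the right half of the other. Then $\D^+_\beta(M)$ is Fredholm if and only if $\D^+_\beta(M')$ is, and in that case their indices agree.
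\end{lem}

\begin{proof}
Choose a smooth path $u\colon[-1,0]\to U(2)$ which equals the identity near $-1$ and the transposition matrix near $0$. Over the two left halves, a spinor is a pair of spinors on $[-1,0]\times Y$. Multiplying this pair by $u(t)$ defines isomorphisms $L^2_1(M)\to L^2_1(M')$ and $L^2(M)\to L^2(M')$. They intertwine the two Dirac operators up to a compactly supported term of order zero, which is a compact operator $L^2_1\to L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:w}]
The manifold $\Zi(X_R)$ consists of $Z$ followed alternately by necks and copies of $W$. Apply Lemma \ref{L:cut} to $\Zi(X_R)\sqcup(\R\times Y)$, with one cylinder in the first neck and the other in $\R\times Y$. The result is $\Zi\sqcup M$, where $M$ is the chain with copies of $W$ at $t=R,2R,\dots$. On both $M$ and $\R\times Y$, Proposition \ref{P:key} with $a=0$ shows that $\D^+_\beta$ and its adjoint are bounded below. These manifolds are complete and have bounded geometry, so $\D^+_\beta$ is invertible on both. Therefore $\D^+_\beta(\Zi(X_R))$ is Fredholm and has the same index as $\D^+_\nu(\Zi)$.
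\end{proof}

\section{Compactness}\label{S:compact}

\subsection{Monopoles with small spinor}
Define $\hat\fp$ on $X_R$ as on $\Wi$, using $\fq$ along the neck. For a self-dual form $\eta$, consider the equations
\begin{equation}\label{E:swp}
d^+a=\tau(\Phi)+\eta-\hat\fp^0(a,\Phi),\qquad \D^+_{\beta+a}\Phi=-\hat\fp^1(a,\Phi).
\end{equation}

\begin{pro}\label{P:gap}
There is a $\delta>0$, independent of $R$, with the following property. If $\|\fq\|+\|\fp_0\|\le\delta$ and $\|\eta\|_{L^2}\le\delta$, then every solution of \eqref{E:swp} with $\max_i\|\Phi\|_{L^4(U_i)}\le\delta$ has $\Phi=0$.
\end{pro}

\begin{proof}
Let $\delta\le1$. The first equation and \eqref{E:tame} give $\|d^+a\|_{L^2(U_i)}\le C\delta$ for all $i$. By Lemma \ref{L:curv}, Proposition \ref{P:key} applies once $\delta$ is small. The second equation and \eqref{E:tame} now give
\[
c\,\|\Phi\|_{L^2}\le\|\D^+_{\beta+a}\Phi\|_{L^2}\le C\delta\,\|\Phi\|_{L^2},
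\]
which forces $\Phi=0$ if $C\delta<c$.
\end{proof}

Fix a regular pair with $\|\fq\|+\|\fp_0\|\le\delta$, with $\fq$ small enough for Section \ref{S:HM} to apply. Let $\M_R$ be the moduli space of irreducible solutions of \eqref{E:swp} with $\eta=0$.

\begin{cor}\label{C:same}
If $\M_R$ is regular, then $\#\M_R=\#\M(X_R,g_R,\beta')$ for every regular $\beta'$ with $\|d^+(\beta'-\beta)\|_{L^2}\le\delta$.
\end{cor}

\begin{proof}
For $r\in[0,1]$, consider \eqref{E:swp} with $r\hat\fp$ in place of $\hat\fp$ and with $\eta=(1-r)\,d^+(\beta'-\beta)$. This family connects the two moduli problems. Since $R$ is fixed, its solutions form a compact set modulo gauge \cite[Section 24.5]{KM}. By Proposition \ref{P:gap}, the irreducible solutions form a closed subset. We thus have a homotopy of oriented Fredholm sections of index zero over the space of irreducible configurations, and its zero set is compact. The signed counts at its two ends are therefore equal.
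\end{proof}

\subsection{Limits of monopoles}
For a monopole $\gamma$ on a cylinder, write $\gamma[t]$ for the gauge class of its restriction to $[t,t+1]\times Y$, translated to $[0,1]\times Y$. We identify a critical point with the corresponding constant trajectory.

\begin{pro}\label{P:compact}
Let $\gamma_j\in\M_{R_j}$ with $R_j\to\infty$. After passing to a subsequence, there are an irreducible critical point $\alpha$ and a monopole $\gamma\in\M(\alpha)$ such that
\begin{enumerate}
\item $\gamma_j\to\gamma$ on $W_S$ for every $S<\infty$;
\item for every neighborhood $\cU$ of $\alpha$ there is an $S$ such that, for all large $j$, we have $\gamma_j[t]\in\cU$ whenever $S\le t\le R_j-S$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: energy.} Let $E_j\ge0$ be the drop of $\cL$ along the neck. The topological energy of $\gamma_j$ on $W$ is $-2E_j$. The topological energy of monopoles on $W$ is bounded below \cite[Lemma 24.5.1]{KM}, so the $E_j$ are bounded. Monopoles of bounded energy on a cylinder or on $W_S$ subconverge on interior domains \cite[Theorems 10.7.1 and 24.5.2]{KM}. We may therefore assume that (1) holds for a monopole $\gamma$ of finite energy on $\Wi$. Let $\alpha_-$ and $\alpha_+$ be the critical points to which it tends on the incoming and outgoing ends.

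\emph{Step 2: gradings.} Put $\gr\theta=-2n-1/2$. An irreducible monopole of finite energy on $\Wi$ or on $\R\times Y$ lifts to the blow-up. There a limit $\theta$ becomes some $\theta_i$, with $i<0$ on the incoming end and $i\ge0$ on the outgoing end, because the spinor decays \cite[Sections 13 and 16.3]{KM}. The lift belongs to a regular moduli space, whose dimension is the difference of the gradings of its limits. In view of \eqref{E:gr}, this has two consequences.
\begin{itemize}
\item[(a)] We have $\gr\alpha_-\ge\gr\alpha_+$, and if $\alpha_-=\alpha_+=\theta$ then $\gamma$ is reducible.
\item[(b)] Every non-constant trajectory of finite energy strictly lowers $\gr$.
\end{itemize}
For (b), note that such a trajectory is irreducible, since $\cL$ drops along it and $\theta$ is the only reducible critical point, and that its translates form a one-parameter family.

\emph{Step 3: no breaking.} Let $\cU$ be an open neighborhood of $\alpha_+$ whose closure contains no other critical point. Choose $S$ so that $\gamma[t]\in\cU$ for all $t\ge S$ on the outgoing end. Let $t_j$ be the first $t\in[S,R_j-1]$ with $\gamma_j[t]\notin\cU$, or $R_j-1$ if there is none. By (1), $t_j\to\infty$. If $R_j-t_j$ is bounded, then $\alpha_-$ lies in the closure of $\cU$. In this case $\alpha_-=\alpha_+$ and (2) holds for $\cU$.

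Otherwise $R_j-t_j\to\infty$ along a subsequence, and the translates of $\gamma_j$ by $t_j$ subconverge to a non-constant trajectory starting at $\alpha_+$. Repeat the argument from the critical point where this trajectory ends. The process stops, because $\cL$ drops at each stage and has finitely many critical points, and it can only stop at $\alpha_-$. Then (b) gives $\gr\alpha_+>\gr\alpha_-$, contrary to (a). Hence $\alpha_-=\alpha_+$, and (2) holds for this critical point $\alpha$.

\emph{Step 4: irreducibility.} If $\alpha=\theta$, then $\gamma$ is reducible by (a). By (1) and (2), the spinors of $\gamma_j$ then satisfy $\max_i\|\Phi_j\|_{L^4(U_i)}\to0$. This contradicts Proposition \ref{P:gap}.
\end{proof}

\section{Gluing results}\label{S:gluing}

\subsection{Fiber products}
Reducibles play no further role, and we can appeal to the standard description of monopoles on a long cylinder. Let $\B^*(Y)$ be the space of gauge classes of irreducible $L^2_{k-1/2}$ configurations on $Y$, and let $\alpha$ be a non-degenerate irreducible critical point. For $T<\infty$, let $\N_T$ be the Hilbert manifold of gauge classes of irreducible monopoles on $[0,T]\times Y$. Let $\N_\infty$ be its analogue for monopoles on $([0,\infty)\sqcup(-\infty,0])\times Y$ which tend to $\alpha$ on both halves.

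\begin{thm}[{\cite[Theorem 18.2.1 and Lemma 19.3.2]{KM}}]\label{T:KM}
There are a small ball $B$ in a Hilbert space and, for all large $T\le\infty$, diffeomorphisms $u_T$ from $B$ onto neighborhoods of the constant solution in $\N_T$, with the following properties.
\begin{enumerate}
\item The boundary values of $u_T$ define embeddings $\mu_T\colon B\to\B^*(Y)\times\B^*(Y)$, and $\mu_T\to\mu_\infty$ in $C^1$ as $T\to\infty$.
\item There are a neighborhood $\cU_\alpha$ of $\alpha$ and a number $\ell$, both independent of $T$, such that a monopole on $[-\ell,T+\ell]\times Y$ with all its unit segments in $\cU_\alpha$ restricts to an element of $u_T(B)$.
\end{enumerate}
\end{thm}

\begin{pro}\label{P:glue}
For large $R$, the space $\M_R$ is regular, and gluing defines a bijection $\gamma\mapsto\gamma_R$ from $\bigsqcup_\alpha\M(\alpha)$ to $\M_R$.
\end{pro}

\begin{proof}
Choose $S$ so large that, for each $\alpha$ and each of the finitely many $\gamma\in\M(\alpha)$, the part of $\gamma$ outside $W_S$ has the form $u_\infty(x_\gamma)$, and all unit segments of $\gamma$ outside $W_{S-\ell}$ lie in $\cU_\alpha$. Let $\M^*(W_S)$ be the Hilbert manifold of irreducible monopoles on $W_S$, let $\mu$ be its boundary value map, and put $y_\gamma=\gamma|_{W_S}$ and $T=R-2S$.

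Irreducible configurations have trivial stabilizer, and gauge transformations of $Y$ are null-homotopic. So two monopoles with gauge equivalent boundary values fit together in a unique way up to gauge. The elements of $\M_R$ whose restriction to $[S,R-S]\times Y$ lies in $u_T(B)$ are therefore the solutions of
\begin{equation}\label{E:fiber}
\mu(y)=\mu_T(x),\qquad (y,x)\in\M^*(W_S)\times B,
\end{equation}
and regularity amounts to transversality \cite[Section 19.1]{KM}. For $T=\infty$, the point $(y_\gamma,x_\gamma)$ is a transverse solution of index zero. By the implicit function theorem, it has a neighborhood in which \eqref{E:fiber} has exactly one solution for each large $T$. This solution, $\gamma_R$, is transverse and tends to $(y_\gamma,x_\gamma)$ as $R\to\infty$. In particular, different $\gamma$ give different $\gamma_R$.

Suppose that there are $\gamma_j\in\M_{R_j}$, with $R_j\to\infty$, not of this form. Pass to a limit $\gamma\in\M(\alpha)$ by Proposition \ref{P:compact}. For large $j$, all unit segments of $\gamma_j$ outside $W_{S-\ell}$ lie in $\cU_\alpha$, so $\gamma_j$ is given by a solution $(y_j,x_j)$ of \eqref{E:fiber}. We have $y_j\to y_\gamma$, and hence $\mu_{T_j}(x_j)\to\mu_\infty(x_\gamma)$. Since $\mu_T$ converges uniformly to the embedding $\mu_\infty$, it follows that $x_j\to x_\gamma$. Local uniqueness now gives $\gamma_j=\gamma_{R_j}$ for large $j$, a contradiction.
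\end{proof}

\subsection{Orientations}
In this subsection, an irreducible critical point is understood to come with the data $(g_Y,\nu,\fq)$ that define it, and different critical points may come with different data. Let $V$ be either $W$ or $[0,1]\times Y$. Consider the linearized monopole operator, with gauge fixing, on $V$ with product ends, for all metrics, perturbations, and irreducible configurations asymptotic to $\alpha$ and $\alpha'$. Its real index is $\gr\alpha-\gr\alpha'$. Its determinant line is orientable, and we denote the set of its two orientations by $\Lambda(\alpha,V,\alpha')$. Define $\Lambda(X)$ in the same way, and let $o_X\in\Lambda(X)$ be the element used to count monopoles on $X$. We use three standard properties of orientations; see \cite[Sections 20.2--20.4, 25.2, and 26.1]{KM}.

\begin{itemize}
\item[(O1)] Orientations $o_1,o_2$ of operators of indices $i_1,i_2$ determine an orientation of their direct sum, and $o_1\oplus o_2=(-1)^{i_1i_2}\,o_2\oplus o_1$.
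\item[(O2)] Gluing two matching ends induces a bijection of orientation sets, and gluings along different necks commute. The canonical orientation at a regular solution of index zero, where the operator is invertible, is carried to the canonical orientation at the glued solution.
\item[(O3)] Once the signs of the generators of the Floer complexes are chosen, the homology orientation of $V$ selects elements $o(\alpha,V,\alpha')\in\Lambda(\alpha,V,\alpha')$. Gluing carries $o(\alpha,V,\alpha')\oplus o(\alpha',V',\alpha'')$ to $o(\alpha,V\cup V',\alpha'')$. The canonical orientation at $\gamma\in\M(\alpha)$ is $\epsilon(\gamma)\,o(\alpha,W,\alpha)$.
\end{itemize}

The bijection in (O2) is obtained by truncating the two ends and deforming the spectral boundary conditions on them into the condition that the two boundary values agree. This deformation involves only the neck being glued, so it applies equally well when the two ends lie on the same component; see also \cite[Section 4]{F2}. In particular, it gives a map $\cl\colon\Lambda(\alpha,W,\alpha)\to\Lambda(X)$.

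\begin{lem}\label{L:sign}
The element $(-1)^{|\alpha|}\cl o(\alpha,W,\alpha)$ of $\Lambda(X)$ depends neither on $\alpha$ nor on the data $(g_Y,\nu,\fq)$.
\end{lem}

\begin{proof}
Given $\alpha$ and $\alpha'$, let $o_1=o(\alpha,[0,1]\times Y,\alpha')$ and $o_2=o(\alpha',W,\alpha)$. Both operators have index congruent to $|\alpha|+|\alpha'|$ modulo $2$. Gluing the two cobordisms along both pairs of matching ends produces $X$. If the ends labeled $\alpha'$ are glued first, then $o_1\oplus o_2$ becomes $\cl o(\alpha,W,\alpha)$ by (O3). If the ends labeled $\alpha$ are glued first, then $o_2\oplus o_1$ becomes $\cl o(\alpha',W,\alpha')$. The order of gluing does not matter by (O2), and $o_1\oplus o_2=(-1)^{|\alpha|+|\alpha'|}\,o_2\oplus o_1$ by (O1).
\end{proof}

\subsection{Proof of Theorem \ref{T:count}}
Write the element of Lemma \ref{L:sign} as $\kappa\,o_X$. (If no choice of data has an irreducible critical point, take $\kappa=-1$.) For $\gamma\in\M(\alpha)$, properties (O2) and (O3) show that the canonical orientation at $\gamma_R$ is
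\[
\epsilon(\gamma)\,\cl o(\alpha,W,\alpha)=\kappa\,(-1)^{|\alpha|}\epsilon(\gamma)\,o_X .
\]
Summing over $\gamma$, and using Proposition \ref{P:glue} and \eqref{E:lef}, we find that $\#\M_R=\kappa\Lef(m^o_o)$ for large $R$. Corollary \ref{C:same} finishes the proof. \qed

\section{Generic perturbations}\label{S:generic}
It remains to justify Assumption \ref{A:inv}. The argument is the usual one for closed manifolds; compare \cite{An}.

\begin{pro}
For every non-degenerate pair $(g_Y,\nu)$ and every metric on $W$ as in Section \ref{S:cob}, there is a smooth $1$-form $\beta$ on $W$, equal to $\nu$ near the boundary, such that $\D^+_\beta(\Wi)$ is invertible.
\end{pro}

\begin{proof}
The operator $\D^+_\nu(\R\times Y)$ is invertible because $\D_\nu(Y)$ is. The operation of Lemma \ref{L:cut}, which does not depend on Assumption \ref{A:inv}, turns $X_3\sqcup(\R\times Y)$ into $\Wi$. So for every $\beta$, the operator $\D^+_\beta(\Wi)$ is Fredholm of index $-\sign(X)/8=0$.

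Choose $\beta$ so that the kernel $K$ of this operator has the least possible dimension, and suppose that $K\ne0$. Then the cokernel $K'=\ker\D^-_\beta$ is non-zero as well. Pick non-zero $\phi\in K$ and $\psi\in K'$. By unique continuation, there is an interior point $x$ of $W$ at which neither vanishes. Clifford multiplication on $\phi(x)$ maps the imaginary covectors at $x$ onto the negative spinors at $x$. Hence there is a form $b$, supported near $x$, with $\langle b\cdot\phi,\psi\rangle_{L^2}\neq0$.

For small real $s$, the kernel of $\D^+_{\beta+sb}$ is isomorphic to the kernel of a map $K\to K'$ of the form $s\,\Pi\circ b+O(s^2)$, where $\Pi$ is the orthogonal projection onto $K'$. This map is non-zero for small $s\ne0$, which contradicts the minimality of $\dim K$. Thus $K=K'=0$.
\end{proof}

\end{document}
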